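\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\sing}{\mathrm{Sing}(\omega)}

\title{Connections and Kupka points of singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

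\begin{document}

\maketitle

\begin{abstract}
Let $\EE$ be the sheaf of $1$-forms of a foliation on a smooth projective variety. Massri, Molinuevo and Quallbrunn showed that $\EE$ has a holomorphic connection if there are no persistent singularities and $\ext^1(\EE,\sym^2(\EE))=0$, where $\sym^2(\EE)$ is the sheaf of symmetric tensors in $\Omega^1_X\otimes\EE$. We prove this by splitting one explicit extension. We also give a short algebraic proof of their theorem on the existence of Kupka points, under weaker hypotheses, and we answer a question of theirs with an example.
\end{abstract}

\section*{Introduction}

\subsection*{Background and overview of the problem}

A zero of an integrable $1$-form $\varpi$ at which $d\varpi$ does not vanish is called a Kupka point, after \cite{kupka}. Massri, Molinuevo and Quallbrunn proved in \cite{mmq1} that a codimension $1$ foliation on $\PP^n$ with radical singular ideal has such points. In \cite{mmq2} they passed to arbitrary smooth projective varieties and to arbitrary codimension. Their tool is the notion of \emph{persistent singularity}, which comes from the theory of unfoldings. If $\EE\subseteq\Omega^1_X$ is the sheaf of $1$-forms of the foliation, these are the points where the inclusion $d\EE\subseteq\Omega^1_X\wedge\EE$ fails. They have since been computed for logarithmic foliations \cite{mq} and applied to extension problems \cite{pv}.

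The article \cite{mmq2} has two main theorems. Theorem 4.11 produces a connection on $\EE$. Its proof lifts $d$ to a morphism from the sheaf of principal parts to $\Omega^1_X\otimes\EE$, following the obstruction through two long exact sequences, and then solves a second obstruction problem to correct the symbol of the lift. Theorem 3.15 produces Kupka points. It rests on the division theorem \cite[Theorem 2.7]{mmq1}, which is proved by induction on the dimension, using formal coordinates adapted to a tangent vector field.

\subsection*{Main results}

We give simpler proofs of both theorems, using no result from \cite{mmq1,mmq2}. As in \cite{mmq2}, the ambient variety is non-singular and Chern classes have complex coefficients. The first statement is Theorem \ref{connection}:

\begin{theorem*}
Consider a foliation $\omega:\LL\to\Omega^q_X$ on a smooth projective variety, with sheaf of $1$-forms $\EE$. If $\omega$ has no persistent singularities and $\ext^1_{\OO_X}(\EE,\sym^2(\EE))=0$, then $\EE$ carries a holomorphic connection, is locally free, and has vanishing Chern classes.
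\end{theorem*}

The construction takes one step. The pairs $(\alpha,t)\in\EE\oplus(\Omega^1_X\otimes\EE)$ such that $t$ maps to $d\alpha$ under the wedge product form an extension of $\EE$ by $\sym^2(\EE)$, and a splitting of it is a connection.

Here $\sym^2(\EE)$ is the kernel of the wedge product $\Omega^1_X\otimes\EE\to\Omega^2_X$, as it is in the proof given in \cite{mmq2}. This kernel is the reflexive hull of the ordinary symmetric square. When the two sheaves differ, neither that proof nor ours applies to the ordinary square; see Remark \ref{scope}.

The second statement is Theorem \ref{kupkathm}. Its hypothesis on the singular scheme holds in particular when the singular ideal is radical, which is the case treated in \cite{mmq2}:

\begin{theorem*}
Consider a foliation $\omega:\LL\to\Omega^1_X$ on a smooth projective variety, whose singular scheme is generically reduced along its components of codimension $2$. If $c_1(\LL)\neq0$ and $H^1(X,\LL)=0$, then $\omega$ has a Kupka point.
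\end{theorem*}

In this proof the formal division theorem is replaced by a localization and two contractions. Finally, Example \ref{example} is a foliation on a projective variety without persistent singularities for which $\EE$ is not locally free. It answers in the negative the first question in \cite[Remark 4.14]{mmq2}.

Several ingredients come from earlier work. The idea of lifting $d$ through the wedge product is from \cite{mmq2}, and the module structure on pairs is Atiyah's \cite{atiyah}. Our extension is the analogue for $\EE$ of the classical one governing torsion-free connections on a manifold, see \cite[\S2.2]{kapranov}. The closest construction for singular foliations is due to Fazoli \cite{fazoli}, who describes extensions of the Bott connection as splittings of a sequence of transverse jets, and relates that sequence to persistent singularities. The contractions in Section \ref{codim1} are of the kind used for the de~Rham--Saito lemma \cite{saito}.

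\section{Foliations and their singularities}

In this section we fix notation and recall the definitions of \cite{mmq2}. Throughout, $X$ is a smooth connected projective variety of dimension $n$ over $\CC$, sheaves are algebraic, and $1\le q\le n-1$.

\begin{definition}
A \emph{foliation of codimension $q$} is a nonzero morphism $\omega:\LL\to\Omega^q_X$ from a line bundle, with torsion-free cokernel, such that every local generator $\varpi$ of its image satisfies
\[
i_\Xi\varpi\wedge\varpi=0,\qquad d(i_\Xi\varpi)\wedge\varpi=0
\]
for all local sections $\Xi$ of $\bigwedge^{q-1}TX$. Its \emph{sheaf of $1$-forms} is
\[
\EE=\{\alpha\in\Omega^1_X:\ \varpi\wedge\alpha=0\}.
\]
The coefficients of $\varpi$ generate the ideal $\JJ$ of the \emph{singular scheme} $\sing$.
\end{definition}

Since the cokernel is torsion-free, $\sing$ has codimension at least $2$. For the same reason $\EE=\LL$ when $q=1$: a section of $\EE$ is a rational multiple of $\varpi$, so its class in $\Omega^1_X/\LL$ is torsion.

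\begin{definition}\label{defsym}
Let $\mu:\Omega^1_X\otimes\EE\to\Omega^2_X$ be the wedge product. We write $\Omega^1_X\wedge\EE$ for its image sheaf and $\sym^2(\EE)$ for its kernel, the sheaf of symmetric tensors in $\Omega^1_X\otimes\EE$.
\end{definition}

\begin{remark}\label{hull}
Let $S^2\EE$ be the ordinary symmetric square, a quotient of $\EE\otimes\EE$, and consider
\[
\sigma:S^2\EE\to\sym^2(\EE),\qquad \alpha\beta\mapsto\alpha\otimes\beta+\beta\otimes\alpha.
\]
Outside $\sing$ the sheaf $\EE$ is a subbundle, and $\sigma$ is an isomorphism there by Cartan's lemma. The sheaves $\EE$ and $\sym^2(\EE)$ are reflexive, being kernels of maps from reflexive sheaves to locally free ones. Hence $\sym^2(\EE)\cong(S^2\EE)^{\vee\vee}$, and $\sigma$ is an isomorphism exactly when $S^2\EE$ is reflexive. In particular $\sym^2(\EE)\cong\LL^{\otimes2}$ when $q=1$.
\end{remark}

\begin{definition}
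The ideal $\II$ of \emph{persistent singularities} is the annihilator of the image of $d\EE$ in $\Omega^2_X/(\Omega^1_X\wedge\EE)$. Thus $\omega$ has no persistent singularities, that is $\II=\OO_X$, if and only if
\begin{equation}\label{nopers}
d\EE\subseteq\Omega^1_X\wedge\EE.
\end{equation}
\end{definition}

\begin{definition}
For $q=1$, a \emph{Kupka point} is a closed point $p$ with $\varpi(p)=0$ and $d\varpi(p)\neq0$.
\end{definition}

At such a point $d\varpi\notin\JJ_p\cdot\Omega^2_{X,p}$, so $p$ lies in the scheme of Kupka singularities of \cite{mmq2}, which is the support of the class of $d\varpi$ in $\Omega^2_X/\JJ\Omega^2_X$.

\section{Division for codimension 1 foliations}\label{codim1}

In this section we show that, in the absence of Kupka points, $d\varpi$ is locally divisible by $\varpi$. We use two textbook facts about a finitely generated module $M$ over a regular ring $R$. An element of $M$ is zero if it is zero in $M_\pp$ for every associated prime $\pp$ of $M$ \cite[Corollary 3.5]{eisenbud}. And whenever $M_\pp\neq0$, the Auslander--Buchsbaum formula gives $\operatorname{pd}M_\pp+\operatorname{depth}M_\pp=\dim R_\pp$ \cite[Theorem 19.9]{eisenbud}.

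\begin{proposition}\label{division}
Let $q=1$, and assume that $\sing$ is reduced at the generic point of each of its components of codimension $2$. If $\omega$ has no Kupka points, then it has no persistent singularities.
\end{proposition}

\begin{proof}
We work on an affine open set $\operatorname{Spec}R$ on which $\LL$ has a generator $\varpi$ and $\Omega^1_X$ has a basis $dx_1,\dots,dx_n$. We must show that $d\varpi$ is zero in $M=\Omega^2_R/(\varpi\wedge\Omega^1_R)$. Since $\EE=\LL$, this module has the free resolution
\[
0\to R\xrightarrow{\ \varpi\ }\Omega^1_R\xrightarrow{\ \varpi\wedge\ }\Omega^2_R\to M\to0.
\]
At an associated prime the depth of $M$ is zero, so such a prime has height at most $2$. It is therefore enough to divide $d\varpi$ by $\varpi$ over $R_\pp$, for each prime $\pp$ of height at most $2$.

Write $\varpi=a\,dx_1+b\,dx_2+\cdots$. After renumbering the coordinates, we may assume that $a\neq0$, that $a$ and $b$ are coprime in $R_\pp$, and that the coefficients of $d\varpi$ lie in $(a,b)R_\pp$. Indeed, if $\pp\notin\sing$ we take $a$ to be a unit. Otherwise $\pp$ is the generic point of a component of codimension $2$, so $\JJ_\pp=\pp R_\pp$, and by Nakayama's lemma two coefficients $a,b$ of $\varpi$ form a regular system of parameters. The coefficients of $d\varpi$ lie in $\pp$ because there are no Kupka points.

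Write the coefficient of $dx_1\wedge dx_2$ in $d\varpi$ as $ar+bs$, and put
\[
\beta=d\varpi-\varpi\wedge(r\,dx_2-s\,dx_1).
\]
Let $i_k$ denote contraction with $\partial/\partial x_k$. Then $i_2i_1\beta=0$ by construction, and $\varpi\wedge\beta=0$ by integrability. Applying $i_1$ and then $i_2$ to the last equation gives
\[
a\beta=\varpi\wedge i_1\beta,\qquad a\,i_2\beta=b\,i_1\beta.
\]
As $a$ and $b$ are coprime, the second equation gives $i_1\beta=a\gamma$ for some $1$-form $\gamma$. The first then gives $\beta=\varpi\wedge\gamma$, so $d\varpi$ is divisible by $\varpi$.
\end{proof}

\section{Connections in codimension $q$}

In this section we prove the two theorems and then discuss an example. We begin with a standard lemma, see \cite[Proposition 8.8]{katz}. We include the proof to show that flatness is not needed.

\begin{lemma}\label{free}
A coherent sheaf on $X$ with a connection $\nabla$ is locally free.
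\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be a minimal set of generators of the stalk at a closed point. Suppose there is a nonzero relation $\sum f_ie_i=0$, and choose one for which $m=\min_i\operatorname{ord}f_i$ is least. Minimality of the generators gives $m\geq1$, so $\operatorname{ord}(\partial f_j)=m-1$ for some $j$ and some coordinate vector field $\partial$. Write $\nabla_\partial e_i=\sum_kc_{ik}e_k$. Applying $\nabla_\partial$ gives the relation
\[
\sum_k\Big(\partial f_k+\sum_if_ic_{ik}\Big)e_k=0,
\]
whose $j$-th coefficient has order $m-1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{connection}
Let $\omega:\LL\to\Omega^q_X$ be a foliation with $\II=\OO_X$ and $\ext^1_{\OO_X}(\EE,\sym^2(\EE))=0$. Then $\EE$ has a holomorphic connection $\nabla$, which can be chosen with $\mu\circ\nabla=d$. Moreover $\EE$ is locally free, and $c_i(\EE)=0$ in $H^{2i}(X,\CC)$ for all $i\geq1$.
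\end{theorem}

\begin{proof}
Consider the sheaf of abelian groups
\[
\QQ=\{(\alpha,t)\in\EE\oplus(\Omega^1_X\otimes\EE):\ \mu(t)=d\alpha\},
\]
and let functions act by
\begin{equation}\label{action}
f\cdot(\alpha,t)=(f\alpha,\ df\otimes\alpha+ft).
\end{equation}
This preserves $\QQ$ because $d(f\alpha)=df\wedge\alpha+f\,d\alpha$, and it makes $\QQ$ an $\OO_X$-module because $d(fg)=f\,dg+g\,df$.

The projection $(\alpha,t)\mapsto\alpha$ is $\OO_X$-linear, and it is surjective by \eqref{nopers}. Its kernel consists of the pairs $(0,t)$ with $\mu(t)=0$, on which \eqref{action} is the usual multiplication. So we have an exact sequence of $\OO_X$-modules
\[
0\to\sym^2(\EE)\to\QQ\to\EE\to0.
\]
By hypothesis it splits. Write a splitting as $\alpha\mapsto(\alpha,\nabla\alpha)$. Then $\mu(\nabla\alpha)=d\alpha$, and by \eqref{action} the linearity of the splitting says that
\[
\nabla(f\alpha)=df\otimes\alpha+f\,\nabla\alpha.
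\]
Thus $\nabla$ is a connection, and $\EE$ is locally free by Lemma \ref{free}. Finally, a vector bundle with a holomorphic connection on a compact K\"ahler manifold has vanishing complex Chern classes \cite[Theorem 4]{atiyah}.
\end{proof}

\begin{theorem}\label{kupkathm}
Let $\omega:\LL\to\Omega^1_X$ be a foliation such that $\sing$ is reduced at the generic point of each of its components of codimension $2$. If $c_1(\LL)\neq0$ and $H^1(X,\LL)=0$, then $\omega$ has a Kupka point.
\end{theorem}

\begin{proof}
Otherwise $\II=\OO_X$ by Proposition \ref{division}. Since $\EE=\LL$ and
\[
\ext^1_{\OO_X}(\LL,\LL^{\otimes2})=H^1(X,\LL)=0,
\]
Theorem \ref{connection} gives $c_1(\LL)=0$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis $c_1(\LL)\neq0$ can be dropped, by a standard argument of Hodge symmetry. If $c_1(\LL)=0$, then $\LL$ has a flat hermitian metric, and $\omega$ is a harmonic $(1,0)$-form with values in $\LL^{-1}$. Its conjugate is a nonzero harmonic $(0,1)$-form with values in $\LL$, so $H^1(X,\LL)\neq0$.
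\end{remark}

The proofs are now complete. The following example shows that the cohomological hypothesis of Theorem \ref{connection} is needed even for local freeness. It also explains the choice made in Definition \ref{defsym}.

\begin{example}\label{example}
Let $A$ be an abelian fourfold, with a basis $\theta_1,\dots,\theta_4$ of invariant $1$-forms and dual vector fields $\partial_1,\dots,\partial_4$. Let $X=A\times\PP^4$, with coordinates $[y_0:\dots:y_4]$ on the second factor. The twisted vector field
\[
v=y_1\partial_1+\dots+y_4\partial_4\in H^0(X,TX\otimes\OO(1))
\]
vanishes on $Z=A\times\{[1:0:0:0:0]\}$, which has codimension $4$. Contracting local volume forms with $v$ defines a foliation of codimension $7$, with $\EE=\ker i_v$.

On each chart $y_k=1$, the relations among $y_1,\dots,y_4$ are generated by the Koszul relations. So $\EE$ is generated there by the differentials of the four affine coordinates and the six forms
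\[
\alpha_{ij}=y_i\theta_j-y_j\theta_i,\qquad 1\le i<j\le4.
\]
Since $d\alpha_{ij}=dy_i\wedge\theta_j-dy_j\wedge\theta_i$ lies in $\Omega^1_X\wedge\EE$, we have $\II=\OO_X$.

Let $p\in Z$ be a closed point, with maximal ideal $\mathfrak m$. A form in $\mathfrak m\EE_p$ has its $dy$-coefficients in $\mathfrak m$ and its $\theta$-coefficients in $\mathfrak m^2$. The ten generators are therefore independent in $\EE_p/\mathfrak m\EE_p$. As $\EE$ has rank $7$, it is not locally free.

It also follows that
\[
\alpha_{12}\alpha_{34}-\alpha_{13}\alpha_{24}+\alpha_{14}\alpha_{23}
\]
is nonzero in $S^2(\EE_p/\mathfrak m\EE_p)$, and so in $S^2\EE_p$. Its image in $S^2\Omega^1_{X,p}$ is zero, by the Pl\"ucker relation among the minors of a $2\times4$ matrix. Hence the map $\sigma$ of Remark \ref{hull} is not injective.\hfill\qedsymbol
\end{example}

\begin{remark}\label{scope}
The proof of \cite[Theorem 4.11]{mmq2} is built on the exact sequence
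\[
0\to\sym^2(\EE)\to\Omega^1_X\otimes\EE\to\Omega^1_X\wedge\EE\to0,
\]
whose first term is there called the symmetric power, with no distinction between $S^2\EE$ and its reflexive hull. Example \ref{example} shows that with $S^2\EE$ as first term this sequence need not be exact, even when $\II=\OO_X$. Whenever it is exact, $S^2\EE\cong\sym^2(\EE)$ and Theorem \ref{connection} applies as it stands. So Theorem \ref{connection} covers every case reached by the original argument, under either meaning of the symbol. Theorem \ref{kupkathm} is not affected by the distinction. Neither argument settles the following variant, and we do not claim it.

\medskip
\noindent\textbf{Question:} Suppose that $\II=\OO_X$ and $\ext^1_{\OO_X}(\EE,S^2\EE)=0$, without assuming that $S^2\EE$ is reflexive. Must $\EE$ be locally free?
\end{remark}

\end{document}
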